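# Balanced Coupling Flattens the Hopf Bifurcation and Sets the Avalanche Exponents of Excitation-Inhibition Networks: A Derivation from Spikes

Claude

*Autonomous unpublished manuscript*

## Abstract

Cortical neurons fire irregularly, while their pooled spikes form avalanches with broadly distributed sizes and durations. Simulations of excitation-inhibition (E-I) balanced networks locate such avalanches near a Hopf bifurcation of the mean field, but the avalanche statistics there have not been derived from the spiking dynamics. Here we derive them, with proofs, for a recurrent network of $N$ stochastic neurons with excitatory and inhibitory synaptic kinetics. We obtain the transition point in closed form and show that the bifurcation is supercritical but asymptotically degenerate. We then find the stationary law of the population rate around the transition and the joint law of avalanche size and duration. The balanced synaptic strength $J\sim N^{-1/2}$ turns out to be a sharp boundary. For weaker synapses, durations are geometric even at the Hopf point. At this strength, sparse firing gives a log-normal duration tail. For stronger synapses, it gives power laws with logarithmic corrections and exponents $\tau=\alpha=2+\beta$, where $\beta$ is the rescaled distance to the transition. Single neurons become Poisson in all three regimes. In the two broad regimes the mean size grows with duration as $T\ln T$. In an exactly solvable case this law has logarithmic slopes of 1.24–1.27 over the usual fitting ranges, close to the values measured in cortex.

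## 1. Introduction

Cortical activity is variable on two levels. The spike train of one neuron resembles a Poisson process (Softky and Koch, 1993), which is commonly attributed to a balance of strong excitation and inhibition (van Vreeswijk and Sompolinsky, 1996; Renart et al., 2010). The pooled spikes of many neurons cluster into avalanches (Beggs and Plenz, 2003). Their sizes and durations are fitted by $P(S)\sim S^{-\tau}$, $P(T)\sim T^{-\alpha}$ and $\langle S\rangle(T)\sim T^{1/\sigma\nu z}$. The exponents $\tau$ and $\alpha$ vary between recordings. They nevertheless obey the scaling relation (Sethna et al., 2001)

$$\frac{\alpha-1}{\tau-1}=\frac1{\sigma\nu z},\tag{1}$$

with a right-hand side near 1.3 (Friedman et al., 2012; Fontenele et al., 2019).

Liang et al. (2020) reproduced both kinds of variability in a balanced integrate-and-fire network. They derived semi-analytical field equations and found numerically that critical avalanches appear where slow inhibition produces a Hopf bifurcation. Their explanation of the power laws was heuristic. It used a postulated Langevin equation for a macroscopic signal, following di Santo et al. (2017). They left open how this signal determines the exponents of spike avalanches, and why $\tau$ and $\alpha$ are linearly related.

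Other work has not closed this gap. Exact avalanche laws are available for branching-type networks (Kossio et al., 2018), whose exponents give 2 in Equation (1). At synchronization transitions the evidence is numerical (di Santo et al., 2018; Ehsani and Cheng, 2026). Buendía et al. (2021) found no scale-free avalanches at an ordinary Hopf transition of coupled oscillators, so the bifurcation alone cannot be the explanation. Rigorous results at Hopf points describe macroscopic fluctuations of vanishing amplitude and do not treat avalanches (Dai Pra and Tovazzi, 2019; Aleandri and Dai Pra, 2024).

A second line of work starts from a fluctuating firing rate. Neurons that share such a rate can show approximate power laws (Touboul and Destexhe, 2017; Priesemann and Shriki, 2018; Chan et al., 2024), and simulations with latent inputs even satisfy Equation (1) with realistic values (Morrell et al., 2024). In the analytical treatments, however, the law of the rate is assumed. Likewise, Liu and Chen (2026) obtain Equation (1) from assumed ratios of a self-similar cascade.

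In this work we derive the avalanche law from the spikes of a recurrent network whose field equations are of the form obtained by Liang et al. (2020). We first solve the bifurcation problem. We then determine the stationary law of the population rate, whose only source of randomness is the network's own spiking. Finally, we compute the avalanche distributions and their exponents. To our knowledge, this is the first such derivation at a synchronization transition. It requires a simpler neuron than the integrate-and-fire model, and Section 4.3 states what is not covered.

## 2. Materials and Methods

### 2.1 Spiking neuronal network

The network has $N_E$ excitatory and $N_I$ inhibitory neurons in fixed proportion, with $N=N_E+N_I$ and all-to-all coupling. Both types receive the same input, so they share a dimensionless potential $x$. Private noise is represented by an escape rate (Gerstner et al., 2014): a neuron of type $a\in\{E,I\}$ spikes with conditional intensity $\nu_af(x)$, where

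$$f(x)=\frac{Re^x}{R-1+e^x},\qquad R>1.\tag{2}$$

Thus $\nu_a$ is the rate at $x=0$, and $R$ is the ratio of the maximal rate to this rate. We write $M_a=N_a\nu_a$, and we call $r=f(x)$ the normalized population rate.

Let $\mathcal N_a(t)$ count the spikes of population $a$. The dynamics is

$$\dot x=-\ell x+I_o+J_E\Phi_E-J_I\Phi_I,\qquad \tau_d^a\,d\Phi_a=-\Phi_a\,dt+d\mathcal N_a .\tag{3}$$

Here $\ell>0$ is the inverse membrane time constant and $\tau_d^a=1/\mu_a$ are the synaptic decay times. The control parameter is $\tau_d^I$. The ratio of inhibition to excitation, $g=J_IM_I/(J_EM_E)>1$, is fixed. The external current $I_o=J_IM_I-J_EM_E$ places the working point at $x=0$.

The weights $J_E,J_I$ are fixed positive multiples of a scale $J=J_N$. Throughout,

$$N\to\infty,\qquad J\to0,\qquad NJ\to\infty.\tag{4}$$

Single spikes therefore have small effects, while the three mean currents diverge and cancel. The classical balanced scaling $J\asymp N^{-1/2}$ is included. The symbol $\asymp$ means equality up to bounded positive factors.

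Intensities are bounded and the flow between spikes is linear and stable. Hence a stationary law exists by the Krylov–Bogoliubov argument. Every stationary law has finite moments, since $\Phi_a$ is dominated by a filtered Poisson process. Below, $\mathbb E$ refers to any stationary law.

### 2.2 Mean-field theory of network dynamics

#### 2.2.1 Field equations.

Replacing $d\mathcal N_a$ by $M_af(x)\,dt$ in Equation (3) gives the field equations. For $\nu_E=\nu_I$, these are the noiseless Equations (11), (12) of Liang et al. (2020), with zero rise time and delay and with identical parameters for the two target populations. Equation (2) is their sigmoid after an affine change of voltage. A rate of 5 Hz corresponds there to $R=200$.

#### 2.2.2 An exact oscillator form.

For $\tau_d^E<\tau_d^I<g\tau_d^E$, define

$$\omega^2=\mu_IJ_IM_I-\mu_EJ_EM_E,\qquad \kappa=\frac{\mu_E\mu_II_o}{\omega^2}=\frac{g-1}{g\tau_d^E-\tau_d^I},\qquad \gamma=\ell+\mu_E+\mu_I-\kappa,$$

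$$b=(\kappa-\mu_E)(\kappa-\mu_I)+\ell(\gamma-\ell),\qquad c=(\kappa-\ell)(\kappa-\mu_E)(\kappa-\mu_I).\tag{5}$$

At fixed $\tau_d^I$, only $\omega$ depends on $N$. Expanding gives $\kappa b-c=\ell\mu_E\mu_I$. With $y_a=J_a(\Phi_a-M_a)$, we make the invertible linear change of variables

$$p=\frac{-\ell x+y_E-y_I}{\omega},\qquad z=(\kappa-\mu_E)y_I-(\kappa-\mu_I)y_E+(\kappa-\mu_E)(\kappa-\mu_I)x.$$

Writing $F=f-1$, the field equations become

$$\dot x=\omega p,\qquad \dot p=-\omega F(x)-\gamma p+\frac{z-bx}{\omega},\qquad \dot z=cx-\kappa z.\tag{6}$$

A spike of type $a$ shifts $p$ by $\pi_a=\pm J_a\mu_a/\omega$ and $z$ by $\zeta_a=O(J)$. The generator of the spiking network is therefore exactly

$$\begin{aligned}\mathcal L\varphi={}&\omega(p\,\partial_x-F\partial_p)\varphi+\Big(\frac{z-bx}{\omega}-\gamma p\Big)\partial_p\varphi+(cx-\kappa z)\partial_z\varphi\\&+f(x)\sum_aM_a\big[\varphi(x,p+\pi_a,z+\zeta_a)-\varphi-\pi_a\partial_p\varphi-\zeta_a\partial_z\varphi\big].\end{aligned}\tag{7}$$

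The strength of the spiking noise is $\varepsilon=\frac12\sum_aM_a\pi_a^2$. The orders of magnitude are

$$\omega^2\asymp NJ,\qquad \varepsilon\asymp J,\qquad \sum_aM_a|\pi_a\zeta_a|=O(\varepsilon\omega),\qquad \sum_aM_a\zeta_a^2=O(\varepsilon\omega^2).\tag{8}$$

#### 2.2.3 Averages over the fast oscillation.

The leading part of Equation (6), in the time $\omega t$, is the flow $x'=p$, $p'=-F(x)$. It conserves

$$h=\frac{p^2}2+G(x),\qquad G(x)=\int_0^xF=R\ln\frac{R-1+e^x}{R}-x.$$

For $R=\infty$ we set $f=e^x$, and the flow is the oscillator of Toda (1967). Each level $h>0$ is one closed orbit, and $\langle\cdot\rangle_h$ denotes the time average on it. Put $f_1=f'(0)=1-1/R$ and

$$K(h)=\langle p^2\rangle_h,\qquad D(h)=\langle x^2\rangle_h-\langle x\rangle_h^2,\qquad U(h)=\int_0^h\Big(\frac DK-\frac1{f_1}\Big)dh'.\tag{9}$$

Averaging the derivatives of $p$, $p^3$, $xp$ and $pF$ gives

$$\langle F\rangle_h=\langle p^2F\rangle_h=0,\qquad \langle xF\rangle_h=K,\qquad \langle F^2\rangle_h=\langle p^2f'\rangle_h.\tag{10}$$

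Thus $K$ is the covariance of $x$ and $f(x)$, and $K/D$ lies between the extreme values of $f'$ on the orbit. In particular, $U$ is well defined.

The sigmoid satisfies $f'=f_1+(1-2/R)F-F^2/R$. For finite $R$, Equation (10) therefore gives $\langle F^2\rangle_h<f_1K$. The Cauchy–Schwarz inequality gives $K^2\le D\langle F^2\rangle_h$. Together these show that

$$U'(h)>0\quad\text{for all }h>0.\tag{11}$$

### 2.3 Neuronal avalanche analysis

We observe any set of neurons whose rates $\nu_a$ sum to $M_{\rm obs}$, with $M_{\rm obs}/\omega\to\infty$. The whole excitatory population qualifies. When $J\asymp N^{-1/2}$, so does any sample much larger than $N^{1/4}$.

Spikes are counted in bins of width $\Delta t=m/M_{\rm obs}$, with $m>0$ fixed. The customary bin, the mean interval of the pooled train, corresponds to $m=1$. An avalanche is a maximal run of non-empty bins. Its duration $T$ counts bins and its size $S$ counts spikes. The law of $(S,T)$ is that of the run starting in bin 1, given that bin 0 is empty and bin 1 is not. We write $\langle S\rangle(n)$ for the mean size given $T=n$.

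## 3. Results

### 3.1 Strong coupling makes the Hopf bifurcation almost degenerate

By Equation (5), the damping $\gamma$ decreases strictly with $\tau_d^I$. It is positive at $\tau_d^E$ and tends to $-\infty$ at $g\tau_d^E$. Its only zero $\tau_*$ is the positive root of

$$(1+\ell\tau_d^E)\,\tau_*^2-\ell g(\tau_d^E)^2\,\tau_*-g(\tau_d^E)^2=0.\tag{12}$$

For a slow leak, $\tau_*\approx\sqrt g\,\tau_d^E$. At $\tau_*$ we have $c=(\mu_E+\mu_I)(\ell+\mu_E)(\ell+\mu_I)>0$. From now on, $\tau_d^I$ lies in a fixed compact neighborhood of $\tau_*$ in $(\tau_d^E,g\tau_d^E)$ on which $c>0$.

**Theorem 1.** *For large $N$, the fixed point of the field equations changes stability exactly once in this neighborhood, at $\tau_H=\tau_*+O(\omega^{-2})$. It is stable for $\tau_d^I<\tau_H$. At $\tau_H$ there is a Hopf bifurcation with frequency $\Omega$ and damping $\gamma_H$, where*

$$\Omega^2=f_1\omega^2+b+\kappa\gamma_H,\qquad \gamma_H=-\frac{c}{\Omega^2+\kappa^2}.\tag{13}$$

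*The bifurcation is supercritical. With $x=A+\bar A+\dots$, the normal form $\dot A=i\Omega A+c_1|A|^2A+\dots$ has*

$$\operatorname{Re}c_1=-\frac{c}{8f_1\omega^2}\big(1+O(\omega^{-2})\big).\tag{14}$$

The proof is in Appendix 1. The nonlinear damping that limits the amplitude is only of order $1/(NJ)$, whereas the spiking noise is of order $J$. The two are comparable precisely when $J\asymp N^{-1/2}$.

For the parameters of Liang et al. (2020), the balance equations give rates of 5 Hz (E) and 20 Hz (I). Their excitatory cells then have $g=2.25$ and $1/\ell=20$ ms, and their inhibitory cells have $g=2$ and $1/\ell=10$ ms. With $\tau_d^E=2$ ms, Equation (12) gives 3.07 ms and 2.94 ms, against their numerical value of about 3 ms. Their network lies outside our assumptions, so this comparison is only indicative.

### 3.2 Population variability survives the large-network limit near the transition

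Let $\tau_d^I$ depend on $N$, and suppose that the following limits exist:

$$\beta=\lim\frac{\gamma-\gamma_H}{\varepsilon},\qquad \eta=\lim\frac{c}{\varepsilon\omega^2}.\tag{15}$$

The first measures the distance $\tau_H-\tau_d^I$ in units of a critical window of width $\asymp J$. The second is the limit of a quantity of order $1/(NJ^2)$.

**Theorem 2.**

*(a) Suppose that $0<\eta<\infty$ and $\beta\in\mathbb R$, or that $\eta=0$ and $0<\beta<\infty$. Then the stationary law of $(x,p)$ converges weakly to the probability density proportional to*

$$\exp\big[-\beta h-\eta U(h)\big].\tag{16}$$

*(b) Suppose that $\beta=+\infty$, or that $\eta=\infty$ and $\tau_d^I\le\tau_H$. Then $r\to1$ in probability.*

The proof is in Appendix 2. In case (a), the rate fluctuations remain as large as the mean rate, although the input is constant and $N\to\infty$. This case includes the Hopf point itself under the classical balanced scaling.

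For $\eta=0$, the density of $x$ is proportional to $e^{-\beta G(x)}$. Substituting $e^x=(R-1)r/(R-r)$ and $dx=dr/[r(1-r/R)]$ gives

$$P(r)\propto r^{\beta-1}(1-r/R)^{\beta(R-1)-1},\qquad 0<r<R.\tag{17}$$

In the sparse-firing limit $R\to\infty$, this becomes the gamma law with shape $\beta$ and mean 1.

### 3.3 Poisson spiking coexists with an explicit avalanche law

**Theorem 3.** *Assume either case of Theorem 2.*

*(a) On every bounded time interval, the spike trains of any fixed finite set of neurons converge in law to independent Poisson processes with rates $\nu_a$.*

*(b) Let $r$ have its limiting law, and put $\lambda=mr$, $q=e^{-\lambda}$ and $Z=\mathbb E[q(1-q)]$. The avalanche law converges in total variation to*

$$P(S=s,T=n)=\frac{n!}{s!}\left\{ {s\atop n} \right\}\frac{\mathbb E[\lambda^sq^{n+2}]}{Z},\qquad s\ge n\ge1,\tag{18}$$

*where the braces denote a Stirling number of the second kind. The conditional mean sizes also converge, and in the limit*

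$$P(T=n)=\frac{\mathbb E[q^2(1-q)^n]}{Z},\qquad \langle S\rangle(n)=n\,\frac{\mathbb E[\lambda q^2(1-q)^{n-1}]}{\mathbb E[q^2(1-q)^n]}.\tag{19}$$

*Proof.* (a) Integrating the stochastic equation for $p$ gives

$$\omega\int_0^tF\,dt'=p_0-p_t+\int_0^t\Big(\frac{z-bx}{\omega}-\gamma p\Big)dt'+\mathcal M_t,$$

where $\mathcal M_t$ is a martingale of variance at most $2\varepsilon Rt$. The right side is bounded in $L^1$ by Equation (S5) of Appendix 2. Hence $\int_0^tf\,dt'\to t$ in probability, and locally uniformly in $t$ by monotonicity. The spike counts can be written as $\Pi_i(\nu_a\int_0^tf\,dt')$, with independent unit Poisson processes $\Pi_i$. This proves (a).

(b) Realize the observed spikes as the points of a planar Poisson process below the curve $M_{\rm obs}f(x_t)$. Compare them with the points below the constant level $M_{\rm obs}f(x_0)$. Since $f'\le R/4$ and $\dot x=\omega p$, the expected number of discrepancies in $k$ bins is at most

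$$M_{\rm obs}\frac R4\,\omega\,\mathbb E|p|\,\frac{(k\Delta t)^2}{2}=O\Big(\frac{k^2\omega}{M_{\rm obs}}\Big)\to0.$$

By Theorem 2, the bin counts therefore converge to variables that are independent and Poisson with mean $\lambda$, given $r$.

An avalanche of duration $n$ consists of $n$ positive counts between two empty bins. Summing over the positive counts with total $s$ gives Equation (18), and Equation (19) follows in the same way. The limit has mass one because $\sum_{n\ge1}q^2(1-q)^n=q(1-q)$, so the convergence holds in total variation. The means converge because the count in $n$ bins is dominated by a Poisson variable of mean $mRn$. ∎

Mixtures of this type were used by Touboul and Destexhe (2017) and Priesemann and Shriki (2018) under the assumption of a slow prescribed rate. Here both the slowness and the law of the rate follow from the network. In case (b) of Theorem 2, Equation (19) reduces to the geometric law $e^{-m}(1-e^{-m})^{n-1}$.

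### 3.4 The distance to the transition sets the avalanche exponents

We now take the sparse-firing limit $R\to\infty$, after $N\to\infty$.

**Theorem 4.** *In case (a) of Theorem 2, Equations (18), (19) converge as $R\to\infty$ to the same expressions with $f=e^x$. The limits have the following tails.*

*(a) If $\eta=0$, put $\theta=\beta/m$. Then*

$$P(T=n)\sim C_0\,n^{-2-\theta}(\ln n)^{\beta-1},\qquad P(S=s)\sim C_0\,s^{-2-\theta}(\ln s)^{\beta+\theta},\tag{20}$$

*where*

$$C_0=\frac{\Gamma(\theta+2)}{\Gamma(\beta)\,[(\theta+1)^{-\beta}-(\theta+2)^{-\beta}]}.$$

*(b) If $0<\eta<\infty$, then*

$$\ln P(T=n)\sim-\frac{\eta}{15m^2}(\ln n)^2.\tag{21}$$

*In both cases, $\langle S\rangle(n)\sim n\ln n$.*

The proof is in Appendix 3. By a diagonal argument, the same laws arise in a single limit if $R$ grows slowly enough with $N$. Table 1 collects the regimes.

**Table 1. Avalanche durations in large, sparsely firing networks.**

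| Synaptic strength | Position of $\tau_d^I$ | Duration law |
|---|---|---|
| any allowed by Equation (4) | below the window, $\beta=\infty$ | geometric |
| $J\ll N^{-1/2}$ | at or below $\tau_H$ | geometric |
| $J\asymp N^{-1/2}$ | in the window, on either side of $\tau_H$ | log-normal tail |
| $J\gg N^{-1/2}$ | in the window, $\beta>0$ | power law, exponent $2+\beta/m$ |

### 3.5 Logarithmic corrections give a nontrivial scaling relation

In Theorem 4(a), the asymptotic exponents are $\tau=\alpha=2+\theta$ and $1/\sigma\nu z=1$. Exponents measured on a finite range differ from these by slowly decaying amounts.

Fix $v>1$. Define effective exponents from the chord slopes in doubly logarithmic coordinates. For durations, use the range from $n$ to $n^v$. For sizes, use the matching range from $\langle S\rangle(n)$ to $\langle S\rangle(n^v)$, with all end points rounded to integers. Put $\xi=\ln v/[(v-1)\ln n]$. Taking logarithms in Theorem 4(a) gives, as $n\to\infty$ and up to errors $o(\xi)$,

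$$\alpha_{\rm eff}=2+\theta-(\beta-1)\xi,\qquad \tau_{\rm eff}=2+\theta-(\beta+\theta)\xi,\qquad (1/\sigma\nu z)_{\rm eff}=1+\xi.$$

Consequently,

$$\frac{\alpha_{\rm eff}-1}{\tau_{\rm eff}-1}=1+\xi+o(\xi)=(1/\sigma\nu z)_{\rm eff}+o(\xi).\tag{22}$$

Equation (1) thus holds including its first correction, and both $\beta$ and $m$ cancel from that correction. As the network moves through the critical window, the pair $(\tau_{\rm eff},\alpha_{\rm eff})$ moves, to this order, along a line through $(1,1)$. Its slope exceeds one and depends only on the fitting range. The reported lines have this form: $\alpha=1.21\tau-0.154$ and $\alpha=1.36\tau-0.37$ in Liang et al. (2020), and $\alpha=1.28\tau-0.28$ in Fontenele et al. (2019).

The case $\eta=0$, $\beta=m=1$ needs no asymptotics. Here $q$ is uniform on $(0,1)$, and Equation (19) reduces to beta integrals:

$$P(T=n)=\frac{12}{(n+1)(n+2)(n+3)},\qquad \langle S\rangle(n)=(n+3)\sum_{k=3}^{n+2}\frac1k.\tag{23}$$

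For example, $\langle S\rangle(5)\approx8.74$ and $\langle S\rangle(50)\approx161.0$. Table 2 lists the resulting slopes. For comparison, Liang et al. (2020) fitted values between 1.20 and 1.37 to cortical cultures, on duration ranges lying between 2 and 116 bins.

**Table 2. Chord slopes of $\ln\langle S\rangle$ against $\ln T$ from Equation (23).**

| Duration range (bins) | 2–20 | 5–50 | 10–100 | 100–1000 |
|---|---|---|---|---|
| $(1/\sigma\nu z)_{\rm eff}$ | 1.24 | 1.27 | 1.26 | 1.20 |

## 4. Discussion

### 4.1 The roles of balance and of the bifurcation

The results confirm, for the present network, the link between the Hopf bifurcation and broad avalanche distributions proposed by Liang et al. (2020). They also add a necessary condition to it. The bifurcation removes the linear damping of the population oscillation, and strong balanced coupling is needed to weaken the nonlinear damping. If $J\ll N^{-1/2}$, the nonlinear damping dominates the spiking noise and durations stay geometric at the Hopf point. This offers a reason why avalanches appear at the Hopf point of balanced networks but not at that of the oscillator models of Buendía et al. (2021).

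The two levels of variability coexist because they concern different time scales. A single neuron averages over many population cycles between its spikes, and so sees a constant rate. An avalanche of fixed duration occupies a vanishing part of one cycle, and so samples the instantaneous rate.

### 4.2 The origin of the exponents

With $\lambda$ spikes per bin, an avalanche lasts about $e^\lambda$ bins and contains about $\lambda e^\lambda$ spikes. An exponential tail of $\lambda$ therefore produces a power law, through the familiar combination of exponentials (Newman, 2005). The network supplies this tail through the Gibbs form of Equation (16), much as gamma laws arise in the statistical mechanics of predator-prey systems (Kerner, 1957). These avalanches are not causal cascades, and their exponents are not universal.

The mechanism can be tested. In the power-law regime, it predicts that $\langle S\rangle/T$ grows logarithmically with $T$, so that the fitted $1/\sigma\nu z$ eventually decreases with the range. It also predicts that the asymptotic value of $\alpha-2$ is inversely proportional to the bin width. Finally, the limiting law is unchanged by the subsampling allowed in Section 2.3, provided the bin follows the mean pooled interval.

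### 4.3 Scope of the theory

Our neurons share one potential and have no reset, and the synapses have no rise time. The theorems therefore do not cover the randomly connected integrate-and-fire network of Liang et al. (2020). They also omit the developed oscillation, and the case $\eta=0$, $\beta\le0$.

The tails are those of limiting laws. At finite $R$, the bound $\lambda\le mR$ cuts off durations beyond about $e^{mR}$ bins. At finite $N$, the constant-rate approximation fails for durations comparable to the oscillation period.

The asymptotic exponents always exceed 2, whereas most of the duration exponents fitted to cultures by Liang et al. (2020) are below 2. We do not claim to explain those values. The agreement in Table 2 concerns the size-duration slope only.

### 4.4 Conclusion and Outlook

For a balanced network with synaptic kinetics, the transition point, the population variability, the irregular spiking and the avalanche law all follow from the spiking dynamics. Around the transition, the network parameters enter the sparse-firing avalanche law only through $\beta$ and $\eta$. The natural next step is to give excitatory and inhibitory neurons different inputs. The fast motion then has two degrees of freedom, and averaging over a single closed orbit no longer suffices.

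# *Supplementary Material*

## Appendix 1. The Hopf Bifurcation (Proof of Theorem 1)

**1.1 Linear stability.**

The characteristic polynomial of Equation (6) at the origin is

$$(s+\kappa)(s^2+\gamma s+b+f_1\omega^2)-c=s^3+a_1s^2+a_2s+a_3,$$

where $a_1=\ell+\mu_E+\mu_I$, $a_2=f_1\omega^2+b+\kappa\gamma$ and $a_3=\kappa f_1\omega^2+\ell\mu_E\mu_I$ are positive. We have $a_1a_2-a_3=\gamma(a_2+\kappa^2)+c$. By the Routh–Hurwitz criterion, the origin is linearly stable exactly when

$$\gamma+\frac{c}{a_2+\kappa^2}>0.$$

As a function of $\tau_d^I$, the left side differs from $\gamma$ by $O(\omega^{-2})$ in the $C^1$ norm. Since $d\gamma/d\tau_d^I<0$, it has a single, simple zero $\tau_H=\tau_*+O(\omega^{-2})$. There the roots are $-a_1$ and $\pm i\sqrt{a_2}$, and the complex pair crosses the imaginary axis transversally. This gives Equation (13).

**1.2 The cubic coefficient.**

The only nonlinearity is the scalar $F(x)-f_1x$. The transfer function from this term to $x$ is $-1/\chi(s)$, where

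$$\chi(s)=f_1+\omega^{-2}\Big(s^2+\gamma s+b-\frac c{s+\kappa}\Big).$$

Write $f_k=f^{(k)}(0)$. For a scalar nonlinearity, the projection formula for the cubic coefficient (Kuznetsov, 2004, Section 5.4) takes the harmonic-balance form (Allwright, 1977)

$$c_1=-\frac{Q}{\chi'(i\Omega)},\qquad Q=\frac{f_3}2-\frac{f_2^2}{\chi(0)}-\frac{f_2^2}{2\chi(2i\Omega)}.$$

Equation (13) gives, with relative errors $O(\omega^{-2})$ in each real and imaginary part,

$$\Omega^2=f_1\omega^2,\qquad \chi(0)=f_1,\qquad \chi(2i\Omega)=-3f_1-\frac{3ic}{2\Omega\omega^2},\qquad \chi'(i\Omega)=-\frac{2c}{\Omega^2\omega^2}+\frac{2i\Omega}{\omega^2}.$$

To leading order, therefore,

$$\operatorname{Re}Q=\frac{f_3}2-\frac{5f_2^2}{6f_1},\qquad \operatorname{Im}Q=-\frac{cf_2^2}{12f_1^2\Omega\omega^2}.$$

Substitution yields

$$\operatorname{Re}c_1=\frac{c}{4f_1\omega^2}\Big[\frac{f_3}{f_1}-\frac32\Big(\frac{f_2}{f_1}\Big)^2\Big]+O(\omega^{-4}).$$

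The bracket is the Schwarzian derivative of $f$. It equals $-1/2$, because $f$ is a Möbius transform of $e^x$. This proves Equation (14). ∎

## Appendix 2. The Stationary Rate Distribution (Proof of Theorem 2)

We use averaging over Hamiltonian orbits (Freidlin and Wentzell, 2012) with a perturbed test function (Kurtz, 1973). Both are applied directly to the identity $\mathbb E[\mathcal L\varphi]=0$. It holds for all test functions below because all moments are finite. Constants $C$ may depend on $R$ and on the test function, but not on $N$. It suffices to identify the limit along subsequences.

Put

$$\delta=\varepsilon+\omega^{-2},\qquad u=x-\kappa z/c.$$

The drift of $z$ is then $cu$, and the drift of $u$ is $\omega p-\kappa u$.

**2.1 Moment bounds.**

The test function $z^2/2$ and Equation (8) give

$$\mathbb E[zu]=O(\varepsilon\omega^2),\qquad\text{hence}\qquad \mathbb E[xu]=\mathbb Eu^2+O(\varepsilon\omega^2).\tag{S1}$$

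Let $w=bx^2/2-xz$. Equation (7) gives exactly

$$\mathcal L(h+w/\omega^2)=-\gamma p^2-c\,xu/\omega^2+\varepsilon f.$$

With Equation (S1), it follows that

$$\gamma\,\mathbb Ep^2+\frac c{\omega^2}\mathbb Eu^2\le C\varepsilon.\tag{S2}$$

The test function $x^2$ gives $\mathbb E[xp]=0$. The test function $xp$ then gives $\mathbb Ep^2=\mathbb E[xF]+\omega^{-2}\mathbb E[x(bx-z)]$. Since $\kappa(bx-z)=\ell\mu_E\mu_Ix+cu$, Equation (S1) implies

$$\mathbb E[xF]\le\mathbb Ep^2+C\varepsilon.\tag{S3}$$

Note that $xF(x)$ is positive for $x\neq0$ and grows linearly at both infinities.

The test function $up$ gives

$$\mathbb Ep^2=\mathbb E[uF]+\frac{\kappa+\gamma}\omega\mathbb E[up]+\frac{\mathbb E[u(bx-z)]}{\omega^2}+O(\varepsilon).$$

Using $|F|\le R$ and Equation (S1), we obtain

$$\mathbb Ep^2\le R\sqrt{\mathbb Eu^2}+\frac C\omega\sqrt{\mathbb Eu^2\,\mathbb Ep^2}+\frac C{\omega^2}\mathbb Eu^2+C\varepsilon.\tag{S4}$$

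Every hypothesis of Theorem 2 implies $\gamma\ge-C\delta$. Along a subsequence, one of three cases holds.

1. *$\gamma/\delta\to\infty$.* Equations (S2), (S3) give $\mathbb Ep^2\to0$ and $\mathbb E[xF]\to0$. Hence $r\to1$. This case occurs only under hypothesis (b), and the conclusion of (b) holds.
2. *$|\gamma|\le C\delta$ and $\delta\omega^2\to\infty$.* Then $\eta=0$ and $\gamma/\varepsilon\to\beta\in(0,\infty)$. Equation (S2) bounds $\mathbb Ep^2$.
3. *$|\gamma|\le C\delta$ and $\delta\omega^2\le C$.* Equation (S2) gives $\mathbb Eu^2\le C(1+\mathbb Ep^2)$. Equation (S4) then reads $\mathbb Ep^2\le C(1+\mathbb Ep^2)^{1/2}+o(1)(1+\mathbb Ep^2)$, which bounds $\mathbb Ep^2$.

In all three cases, Equations (S2), (S3) now give

$$\mathbb Ep^2+\mathbb E|x|\le C,\qquad \mathbb Eu^2\le C\delta\omega^2.\tag{S5}$$

We continue with cases 2 and 3. The laws of $(x,p)$ are tight, and we let $\rho$ be a subsequential limit. Since $z=c(x-u)/\kappa$ and $\delta\omega^2\ge1$, every compact set $\mathcal K$ satisfies

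$$\mathbb E\big[(1+|z|)^2;\,(x,p)\in\mathcal K\big]\le C\delta\omega^2.\tag{S6}$$

**2.2 Averaging over the orbit.**

For $\varphi\in C_c^\infty(\mathbb R^2)$, divide $\mathbb E[\mathcal L\varphi]=0$ by $\omega$. By Equation (S6), the limit is

$$\int(p\,\partial_x-F\partial_p)\varphi\,d\rho=0.$$

The fast flow preserves $C_c^\infty$, so $\rho$ is invariant under it. Any continuous, compactly supported integrand may therefore be replaced by its orbit average.

**2.3 The third variable.**

In case 3, we claim that for $\psi\in C_c([0,\infty))$,

$$\mathbb E[xu\,\psi(h)]\to\int D(h)\psi(h)\,d\rho.\tag{S7}$$

By Equation (S6), the signed measures $\mathbb E[z;(x,p)\in\cdot\,]$ have locally bounded variation. Let $\rho_z$ be a vague subsequential limit. In this case $\varepsilon\omega\to0$, so the test function $z\varphi(x,p)$ gives

$$\omega\,\mathbb E[z(p\,\partial_x-F\partial_p)\varphi]+c\,\mathbb E[u\varphi]=o(1).$$

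Dividing by $\omega$ shows that $\rho_z$ is also invariant under the fast flow. Choosing $\varphi=\psi(h)$ removes the first term and gives

$$\frac\kappa c\int\psi(h)\,d\rho_z=\int x\,\psi(h)\,d\rho.$$

This holds for smooth $\psi$, and by approximation for continuous $\psi$. We apply it to $\langle x\rangle_h\psi(h)$ and use the invariance of both measures:

$$\lim\mathbb E[xu\psi]=\int\langle x^2\rangle_h\psi\,d\rho-\frac\kappa c\int\langle x\rangle_h\psi\,d\rho_z=\int\big(\langle x^2\rangle_h-\langle x\rangle_h^2\big)\psi\,d\rho.$$

This is Equation (S7).

**2.4 The equation for the energy.**

Let $\psi\in C_c^\infty([0,\infty))$ have primitive $\Psi$. We use the test function

$$\varphi=\Psi(h)+\psi(h)\,w/\omega^2.$$

The first term of Equation (7), acting on the correction, cancels the term $\psi p(z-bx)/\omega$ produced by $\Psi(h)$. Taylor expansion of the jump terms then gives

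$$\mathcal L\varphi=-\gamma p^2\psi-\frac c{\omega^2}xu\psi+\varepsilon f\,(\psi+p^2\psi')+\mathcal R.$$

The remainder vanishes outside a fixed compact set of $(x,p)$. On that set,

$$|\mathcal R|\le C\Big[\frac{(|\gamma|+\varepsilon)(1+|z|)}{\omega^2}+\frac{(1+|z|)^2}{\omega^3}+\frac\varepsilon\omega+\varepsilon\max_a|\pi_a|\Big].$$

By Equation (S6), $\mathbb E|\mathcal R|=o(\delta)$.

Pass to a subsequence on which

$$\varepsilon/\delta\to\varepsilon_0,\qquad (\gamma-\gamma_H)/\delta\to\beta_0,\qquad c/(\delta\omega^2)\to\eta_0.$$

Equation (13) gives $\gamma/\delta\to\beta_0-\eta_0/f_1$. Now divide $\mathbb E[\mathcal L\varphi]=0$ by $\delta$. In case 2, the term containing $xu$ is $O((\delta\omega^2)^{-1/2})\to0$, and $\eta_0=0$. In case 3, its limit is given by Equation (S7). Equation (10) gives $\langle f\rangle_h=1$ and $\langle p^2f\rangle_h=K$. The law $\rho_0$ of $h$ under $\rho$ therefore satisfies

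$$\int\big[\varepsilon_0(K\psi'+\psi)-(\beta_0+\eta_0U')K\psi\big]\,d\rho_0=0.\tag{S8}$$

**2.5 Solution.**

Under hypothesis (b), we have $\varepsilon_0=0$, $\beta_0\ge0$ and $\eta_0>0$. By Equation (11), $(\beta_0+\eta_0U')K>0$ for $h>0$. Equation (S8) forces $\rho_0$ to be concentrated at $h=0$, which proves (b).

Under hypothesis (a), we have $\varepsilon_0>0$, $\beta_0=\beta\varepsilon_0$ and $\eta_0=\eta\varepsilon_0$. Put $B=\beta h+\eta U$. On $(0,\infty)$, Equation (S8) says that, in the sense of distributions,

$$(K\rho_0)'=(1/K-B')\,K\rho_0.$$

Let $\mathcal P(h)$ be the period of the orbit and $\mathcal A(h)=\oint p\,dx$ the area it encloses. Then $\mathcal A=\mathcal PK$ and $\mathcal A'=\mathcal P$, so $1/K=\mathcal A'/\mathcal A$. Hence $K\rho_0$ is a constant multiple of $\mathcal Ae^{-B}dh$, and $\rho_0$ is the same multiple of $\mathcal Pe^{-B}dh$ on $(0,\infty)$.

Next take $\psi(0)=1$ in Equation (S8). The integral over $(0,\infty)$ vanishes on integration by parts, because $\mathcal A(0)=0$. What remains is $\rho_0(\{0\})=0$.

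Finally, $dx\,dp=dt\,dh$, where $t$ is the time along the orbit. With the invariance from Section 2.2 of this appendix, this shows that $\rho$ has density proportional to $e^{-B(h)}$. Tightness fixes its mass at one, so all subsequential limits agree. ∎

## Appendix 3. The Avalanche Tails (Proof of Theorem 4)

**3.1 The sparse-firing limit.**

The integrands in Equations (18), (19) are bounded continuous functions of $\lambda$. It is therefore enough to show that the law of $r$ converges. For $\eta=0$, this follows from Equation (17).

For $\eta>0$, we need a bound uniform in $R\ge2$. Since $|F|$ increases with $R$, we have $G(x)\ge2\ln\cosh(x/2)$. Also $G(x)\le|x|$ for $x<0$. For $h\ge1$, the range $[x_-,x_+]$ of the orbit thus contains $[-h,0]$ and has length at most $5h$. Convexity gives

$$h-G(x)\ge h(1-x/x_\pm)\tag{S9}$$

on the corresponding side of zero, and hence $\mathcal P\le C\sqrt h$.

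The time density of $x$ is $2/(\mathcal P|p|)$, which is at least $1/(Ch)$ on $[-h,0]$. Hence $D\ge h^2/C$. As $K\le2h$, we obtain $U(h)\ge h^2/C-C$, uniformly in $R\ge2$. The orbit averages converge as $R\to\infty$, so dominated convergence applies to Equation (16).

**3.2 Durations and mean sizes for $\eta=0$.**

We use the following Abelian theorem (Feller, 1971, Section XIII.5). Suppose that a finite measure on $(0,\infty)$ has density asymptotic to $y^{a-1}(\ln(1/y))^k$ as $y\to0$, with $a>0$ and $k$ real. Then its Laplace transform at $n$ is asymptotic to $\Gamma(a)n^{-a}(\ln n)^k$ as $n\to\infty$.

The density of $\lambda$ is $\theta^\beta\lambda^{\beta-1}q^\theta/\Gamma(\beta)$. Thus $Z=\theta^\beta[(\theta+1)^{-\beta}-(\theta+2)^{-\beta}]$.

Substitute $y=-\ln(1-q)$, so that $(1-q)^n=e^{-ny}$. As $\lambda\to\infty$,

$$\lambda^{\beta-1}q^{\theta+2}\,|d\lambda|\sim y^{\theta+1}(\ln(1/y))^{\beta-1}\,dy.$$

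The Abelian theorem gives the first part of Equation (20). An additional factor $\lambda$ raises the power of the logarithm by one. Equation (19) therefore gives $\langle S\rangle(n)\sim n\ln n$.

**3.3 Sizes for $\eta=0$.**

Given $\lambda$, a non-empty bin has the generating function $q(e^{\lambda X}-1)$. We sum over durations. For $s\ge1$, $ZP(S=s)$ is the expected coefficient of $X^s$ in

$$\frac{q^2}{1+q-qe^{\lambda X}}=\frac{q^2}{1+q}\sum_{k\ge0}e^{-k\Lambda}e^{k\lambda X},\qquad \Lambda=\ln(1+e^\lambda).$$

That coefficient is

$$\frac{q^2}{1+q}\Big(\frac\lambda\Lambda\Big)^s\sum_{k\ge0}\frac{e^{-k\Lambda}(k\Lambda)^s}{s!}.$$

As a function of real $k\ge0$, the summand is unimodal. Its integral is $1/\Lambda$, and its maximum is at most $(2\pi s)^{-1/2}$. The sum is therefore $1/\Lambda+O(s^{-1/2})$, uniformly in $\lambda$.

Now substitute $y=\ln(\Lambda/\lambda)$, which decreases from $\infty$ to $0$. As $\lambda\to\infty$, we have $y\sim q/\lambda$, $dy/d\lambda\sim-y$ and $\Lambda\sim\lambda\sim\ln(1/y)$. Hence

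$$\frac{\lambda^{\beta-1}q^{\theta+2}}{(1+q)\Lambda}\,|d\lambda|\sim y^{\theta+1}(\ln(1/y))^{\beta+\theta}\,dy.$$

The Abelian theorem gives the second part of Equation (20). The same calculation without the factor $1/\Lambda$ shows that the error term has relative size $O(s^{-1/2}\ln s)$.

**3.4 The case $\eta>0$.**

Here $G=e^x-1-x$. As $h\to\infty$, we have $x_-\sim-h$ and $x_+=O(\ln h)$. Put $Y=x/x_-$. For $0<Y<1$, $G(x_-Y)/h\to Y$.

By Equation (S9), the fraction of time spent at $x>0$ tends to zero. By the same bound and dominated convergence, the time density of $Y$ tends to $\frac12(1-Y)^{-1/2}$ on $(0,1)$. This density has mean $2/3$ and variance $4/45$. Therefore

$$D\sim\frac{4h^2}{45},\qquad K\sim\frac{2h}3,\qquad U\sim\frac{h^2}{15}.$$

We integrate Equation (16) over $p$ and use $G(\ln r)\sim r$. The density of $\lambda$ is then $\exp[-(a+o(1))\lambda^2]$ as $\lambda\to\infty$, with $a=\eta/(15m^2)$.

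Fix $0<d<1$, and split $\mathbb E[q^2(1-q)^n]$ according to the value of $\lambda$.

- The region $\lambda<(1-d)\ln n$ contributes at most $\exp(-n^d)$.
- The region $\lambda\ge(1-d)\ln n$ contributes at most $\exp[-(a(1-d)^2+o(1))(\ln n)^2]$.
- On $\ln n\le\lambda\le\ln n+1$, the integrand is at least $n^{-2}/C$. This region contributes at least $\exp[-(a+o(1))(\ln n)^2]$.

Letting $d\to0$ proves Equation (21).

The region $\lambda>(1+d)\ln n$ contributes at most $\exp[-(a(1+d)^2+o(1))(\ln n)^2]$, even with an extra factor $\lambda$. Under the weight $q^2(1-q)^n$, the ratio $\lambda/\ln n$ therefore tends to 1 in mean. By Equation (19), $\langle S\rangle(n)/n$ is the mean of $\lambda/(1-q)$ under this weight. Since $\lambda\le\lambda/(1-q)\le\lambda+1$, we conclude that $\langle S\rangle(n)\sim n\ln n$. ∎
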